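\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ts}{\theta_*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Static solutions of the Chern--Simons--Schr\"odinger system]{The exact range of existence for static solutions of the Chern--Simons--Schr\"odinger system with decaying gauge potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Chern--Simons--Schr\"odinger system with nonlinearity $|\phi|^{p-1}\phi$ has a nontrivial radial static solution satisfying the large-distance fall-off requirement if and only if $p>2$. For $2<p<3$ there are infinitely many positive solutions, all of negative energy. We also show that a radial ground state exists for every $p>2$, and that for $p>3$ every radial solution has finite charge.
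\end{abstract}

\maketitle

\section{Introduction}

We consider the Chern--Simons--Schr\"odinger system
\begin{equation}\label{CSS}\tag{$\mathcal{CSS}$}
\begin{array}{ll}
iD_0\phi+(D_1D_1+D_2D_2)\phi+|\phi|^{p-1}\phi=0,\quad&
\partial_1A_2-\partial_2A_1=\frac12|\phi|^2,\\[1mm]
\partial_0A_1-\partial_1A_0={\rm Im}(\bar\phi D_2\phi),&
\partial_0A_2-\partial_2A_0=-{\rm Im}(\bar\phi D_1\phi),
\end{array}
\end{equation}
on $\R\times\R^2$, where $p>1$, $\phi$ is complex, the $A_j$ are real and $D_j=\partial_j+iA_j$. The cubic case is the model of Jackiw and Pi \cite{JP,JP2}. They fix the gauge by the Coulomb condition and the fall-off requirement
\begin{equation}\label{FO}\tag{$\mathcal{FO}$}
A_0(x)=O(1/|x|),\qquad |(A_1,A_2)(x)|=O(1/|x|)\qquad\text{as }|x|\to\infty .
\end{equation}

For a real radial function $u$, with $r=|x|$, put
\[
h_u(r)=\frac12\int_0^r su^2(s)\,ds,\qquad V_u(r)=\int_r^\infty\frac{h_u(s)}{s}u^2(s)\,ds,\qquad W_u=\frac{h_u^2}{r^2}+V_u .
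\]
By the reduction of Byeon, Huh and Seok \cite{BHS}, the static ansatz
\begin{equation}\label{ansatz}
\phi=u,\qquad A_0=V_u,\qquad (A_1,A_2)=\frac{h_u}{r^2}\,(-x_2,x_1)
\end{equation}
turns \eqref{CSS} into the zero mass problem
\begin{equation}\label{P}\tag{$\mathcal P$}
-\Delta u+W_u\,u=|u|^{p-1}u\quad\text{in }\R^2,\qquad u(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
The charge is $Q(u)=\frac12\|u\|_2^2=2\pi h_u(\infty)$, and the energy is
\[
E(u)=\frac12\|\nabla u\|_2^2+\frac12N(u)-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad N(u)=\int_{\R^2}\frac{h_u^2u^2}{|x|^2}\,dx .
\]

\begin{definition}
A \emph{solution} of \eqref{P} is a radial $u\in C^2(\R^2)$ with $V_u$ finite which satisfies \eqref{P} pointwise. It has \emph{finite energy} if each of the three terms of $E(u)$ is finite. It \emph{satisfies} \eqref{FO} if the potentials \eqref{ansatz} do.
\end{definition}

For $p=3$, problem \eqref{P} has the self-dual solution $\sqrt8/(1+r^2)$, see \cite{JP,BHS}. For $p>3$, Azzollini and Pomponio \cite{AP} proved that there is a positive finite energy solution, and that $E$ attains its infimum on the set of nontrivial finite energy solutions. They obtained finite charge and \eqref{FO} for their solution when $p>9$. More recently, Perera \cite{Pe} and Marinho and Perera \cite{MP} found infinitely many finite energy solutions for $p>3$, in an energy space which is not contained in $L^2(\R^2)$. The paper \cite{MP} also classifies the finite energy solutions for $p=3$, and reports on nodal solutions obtained by Deng, Liu and Yang for $p>5$.

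For $p<3$, standing waves of positive frequency were studied in \cite{BHS,PR}, but to our knowledge no static solution was known. The variational methods just mentioned do not apply there, since the energy space is not embedded in $L^{p+1}(\R^2)$ \cite[Theorem 1.1]{MP}. Our first result shows that the threshold for existence is nevertheless $p=2$.

\begin{theorem}\label{th:range}
If $p>2$, then \eqref{P} has a positive solution with finite energy and finite charge which satisfies \eqref{FO}. If $1<p\le2$, then no nontrivial solution of \eqref{P} has finite energy, has finite charge, or satisfies \eqref{FO}.
\end{theorem}

The solutions we obtain behave at infinity as follows:
\begin{equation}\label{asy}
u\sim c\,r^{-\mu},\quad A_0\sim\frac{c^2}2\,r^{-2\mu},\quad |(A_1,A_2)|\sim\frac\mu r,\qquad\text{with } c\ne0,\quad \mu=\frac{Q(u)}{2\pi}\in(1,\infty).
\end{equation}
The main part of Theorem \ref{th:range} is the range $2<p<3$, where more is true.

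\begin{theorem}\label{th:many}
Let $2<p<3$. There is a sequence $\{u_j\}_j$ of positive finite energy solutions of \eqref{P}, each satisfying \eqref{asy}, such that $E(u_j)<0$, $E(u_j)\to0$ and $Q(u_j)\to\infty$.
\end{theorem}

Let $\mathcal S$ be the set of nontrivial finite energy solutions of \eqref{P}. Since the energy is negative on $\mathcal S$ when $p<3$, even a lower bound for it requires an a priori estimate.

\begin{theorem}\label{th:gs}
For every $p>2$ there is $\bar u\in\mathcal S$ with $E(\bar u)=\inf_{\mathcal S}E$.
\end{theorem}

Finally, we remove the restriction $p>9$ of \cite{AP}. No assumption on the sign or on the energy of the solution is needed.

\begin{theorem}\label{th:charge}
Let $p>3$. Every nontrivial solution of \eqref{P} has finite charge and finite energy, and satisfies \eqref{asy}, hence \eqref{FO}.
\end{theorem}

For $2<p<3$ we do not claim that every element of $\mathcal S$, or the ground state, has finite charge.

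The solutions of Theorem \ref{th:many} consist of many concentric rings filling an annulus. Describing such solutions by an adiabatic invariant is an idea used by Felmer and Mart\'{\i}nez \cite{FM} for equations with a given potential. The relevant weight is that of Ambrosetti, Malchiodi and Ni \cite{AMN}. For the gauged equation, a single ring of large radius appears in \cite{PR}. In our problem the potential is generated by the rings and has to vanish at infinity, which leads to a shooting argument with two parameters.

Section \ref{se:pre} collects some identities and gives the nonexistence result. In Section \ref{se:av} we study an averaged problem, and in Section \ref{se:ex} we use it to prove Theorem \ref{th:many}. Section \ref{se:gs} contains the proof of Theorem \ref{th:gs}, and Section \ref{se:ch} those of Theorems \ref{th:charge} and \ref{th:range}.

Throughout, $t=\log r$ and a dot stands for $d/dt=r\,d/dr$. Integrals in $dt=dr/r$ are written with their limits in $r$. The letters $c,C$ in estimates denote positive constants whose values may vary, and $f^-=\max\{-f,0\}$.

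\section{Preliminary results}\label{se:pre}

Let $u$ solve \eqref{P} and drop the subscript $u$. Then
\begin{equation}\label{basic}
\ddot u=r^2(W-|u|^{p-1})u,\qquad \dot h=\tfrac12r^2u^2,\qquad \dot V=-hu^2,\qquad \dot W=-2h^2/r^2 .
\end{equation}
Thus $W$ is nonincreasing, while $(r^2W)^{\cdot}=2r^2V\ge0$. Set
\[
X=\dot u^2-r^2Wu^2+\tfrac2{p+1}r^2|u|^{p+1}.
\]
Differentiation gives
\begin{align}
\dot X&=-2r^2Vu^2+\tfrac4{p+1}r^2|u|^{p+1},\label{id0}\\
(X+4Vh)^{\cdot}&=\tfrac4{p+1}r^2|u|^{p+1}-4h^2u^2,\label{id1}\\
(u\dot u-2Vh)^{\cdot}&=\dot u^2+3h^2u^2-r^2|u|^{p+1},\label{id2}\\
\big(\tfrac32X+u\dot u+2Vh\big)^{\cdot}&=X+\tfrac{3-p}{p+1}r^2|u|^{p+1}.\label{id3}
\end{align}
We first check that the Nehari and Pohozaev identities of \cite{BHS,AP} hold for all $p>1$.

\begin{proposition}\label{pr:poho}
Let $p>1$. A solution with finite charge has finite energy. If $u$ is a finite energy solution, then $X$, $u\dot u$ and $Vh$ vanish at $0$ and at $\infty$, and
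\begin{equation}\label{poho}
\|u\|_{p+1}^{p+1}=(p+1)N(u),\qquad \|\nabla u\|_2^2=(p-2)N(u),\qquad E(u)=\tfrac{p-3}2N(u).
\end{equation}
In particular $u=0$ if $p\le2$.
\end{proposition}

\begin{proof}
Both $u$ and $W$ are bounded. So $u\in L^2$ implies $u\in L^{p+1}$, $N(u)<\infty$ and $\Delta u\in L^2$, whence $\nabla u\in L^2$.

Let the energy be finite. Then $Vh\le\int_r^\infty h^2u^2\,dt\to0$, and $\int r^2Vu^2\,dt=2\int h^2u^2\,dt$ by Fubini's theorem. Hence $X,\dot X\in L^1(dt)$ and $X\to0$. By \eqref{id2}, $u\dot u$ has a limit at infinity, which is zero because $u$ is bounded. Integrating \eqref{id1} and \eqref{id2} we get \eqref{poho}.
\end{proof}

\begin{lemma}\label{le:asy}
If $u$ is a nontrivial solution and $u=O(r^{-b})$ with $b>\max\{1,\frac2{p-1}\}$, then \eqref{asy} holds.
\end{lemma}

\begin{proof}
Here $\mu=h(\infty)\in(0,\infty)$, and $\mu-h$, $r^2V$ and $r^2|u|^{p-1}$ are $O(r^{-\eta})$ for some $\eta>0$. So $\ddot u=(\mu^2+O(e^{-\eta t}))u$. This linear equation has a basis of solutions asymptotic to $e^{\pm\mu t}$. Hence $u\sim c\,r^{-\mu}$ with $c\neq0$, and $\mu\ge b>1$. The rest follows from \eqref{ansatz}.
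\end{proof}

\section{The averaged problem}\label{se:av}

In this section and in the next one, $2<p<3$ and
\[
\nu=\frac{p-1}{p+1},\qquad \ts=\frac{p-1}{p+3}\in\Big(\frac15,\frac13\Big),\qquad \beta=\frac{p-1}4,\qquad G(v)=v^2-\frac2{p+1}|v|^{p+1}.
\]

The oscillator
\begin{equation}\label{osc}
v_s=q,\qquad q_s=v-|v|^{p-1}v
\end{equation}
preserves $\ell=G(v)-q^2$. In the half plane $v\ge0$, the level $\ell=\nu$ is the centre $(1,0)$, and the level $\ell=0$ consists of the origin and a homoclinic orbit. Each level $\ell\in(0,\nu)$ is a periodic orbit. Let $T(\ell)$ be its period, and put
\[
J(\ell)=\int_0^{T}q^2\,ds=2\int_{\{v>0,\,G>\ell\}}\sqrt{G-\ell}\,dv,\qquad m(\ell)=\frac1T\int_0^Tv^2\,ds .
\]
Then $J'=-T/2$, so $J$ decreases from $J_0:=J(0)$ to $J(\nu)=0$. Integrating $2(vq)_s=(p+3)q^2-(p-1)v^2+(p+1)\ell$ over a period gives
\begin{equation}\label{m}
m=\frac{J}{\ts T}+\frac\ell\nu .
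\end{equation}
We extend these functions by continuity: $J/T=0$ at $\ell=0$ and at $\ell=\nu$, $m(0)=0$ and $m(\nu)=1$. We use the known fact that \emph{$T$ is a decreasing function of $\ell\in(0,\nu)$}, see \cite{Y} and \cite[Theorem 3.1]{BDL}. We also need to know that it does not decrease too fast.

\begin{lemma}\label{le:T}
For $0<\ell<\nu$ we have $T(\ell)\le C(1+\log(\nu/\ell))$ and
\[
\frac{\ts}\nu\,\ell\, T(\ell)\ge\frac1{\sqrt2}\,\big(J_0-J(\ell)\big).
\]
\end{lemma}

\begin{proof}
Put $z=\nu\log(\nu/\ell)$ and $\eta=\log v+z/(p-1)$. On the orbit,
\[
\eta_s^2=1-e^{\Phi(\eta)-z},\qquad \Phi(\eta)=\log\big(\nu e^{-2\eta}+(1-\nu)e^{(p-1)\eta}\big).
\]
The function $\Phi$ is strictly convex, $\Phi(0)=\Phi'(0)=0$, $-2<\Phi'<p-1$, and
\[
\Phi''+\Phi'^2=2(p-1)-(3-p)\Phi'\in
\begin{cases}
[(p-1)^2,\,2(p-1)]&\text{if }\eta>0,\\
[2(p-1),\,4]&\text{if }\eta<0.
\end{cases}
\]
On each half line $\frac d{d\Phi}(e^{2\Phi}\Phi'^2)=2e^{2\Phi}(\Phi''+\Phi'^2)$, so $\Phi'^2/(1-e^{-2\Phi})$ lies in the corresponding interval. For both intervals the ratio of the endpoints is $2/(p-1)\le2$. Taking $\Phi$ as integration variable, we obtain $c\,T_0(z)\le T\le\sqrt2\,c\,T_0(z)$ with one constant $c=c(p)$, where
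\[
T_0(z)=\int_0^z\frac{d\Phi}{\sqrt{(1-e^{-2\Phi})(1-e^{\Phi-z})}}=\int_0^1\frac{g(2\lambda z)\,g((1-\lambda)z)}{\sqrt{2\lambda(1-\lambda)}}\,d\lambda,\qquad g(z)=\sqrt{\frac z{1-e^{-z}}}.
\]
The first claim follows from $g(z)^2\le1+z$. Moreover $(\log g)'=\frac12\big(\frac1z-\frac1{e^z-1}\big)\le\frac14$, so $(\log T_0)'\le\frac12$. Therefore $T(\ell')\le\sqrt2\,(\ell/\ell')^{\nu/2}T(\ell)$ for $\ell'<\ell$, and
\[
J_0-J(\ell)=\frac12\int_0^\ell T(\ell')\,d\ell'\le\frac{\sqrt2}{2-\nu}\,\ell\,T(\ell).
\]
Since $2-\nu=\nu/\ts$, this is the second claim.
\end{proof}

In the shooting argument the relation $W\ge h^2/r^2$ may fail, so we truncate the last equation of \eqref{basic}. Given a nondecreasing $h\ge0$ with $h=O(r^2)$ at $0$, let $W$ solve
\begin{equation}\label{trunc}
\dot W=-2\hat\theta\,W,\quad W(0)=1,\qquad\text{where}\quad\theta=\frac{h^2}{r^2W},\quad\hat\theta=\min\{\theta,1\},
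\end{equation}
and put
\[
F(r)=1-\int_0^r\frac{2hh'}{s^2}\,ds .
\]
Then $W$ is positive and nonincreasing, and $r^2W$ is nondecreasing. Since $(r^2W-h^2)^{\cdot}\le2\max\{r^2W-h^2,0\}$, once $\theta$ reaches $1$ it stays $\ge1$. Until then $F=(1-\theta)W$. In particular
\begin{equation}\label{F}
F(r)>0\iff\theta<1\text{ on }[0,r].
\end{equation}

For $\rho>0$ the \emph{averaged problem} is
\begin{equation}\label{av}
\dot h=\tfrac12r^2W^{\frac2{p-1}}m(\ell),\quad \dot W=-2\hat\theta W,\quad J(\ell)\,rW^{\frac1{2\ts}}=J_0\rho,\qquad h(\rho)=0,\ W(\rho)=1 .
\end{equation}
With $\xi=\log\big(rW^{1/(2\ts)}/\rho\big)$, the third equation reads $J(\ell)=J_0e^{-\xi}$. It defines $\ell$ as an increasing function of $\xi\ge0$, and
\begin{equation}\label{xi}
\dot\xi=1-\hat\theta/\ts,\qquad \dot\ell=\frac{2J}T\,\dot\xi .
\end{equation}
As a function of $\xi$, $m$ is continuous, and it is locally Lipschitz for $\xi>0$. Since $\dot\xi(\rho)=1$, near $r=\rho$ we may take $\xi$ as independent variable, and the system is then Lipschitz in the unknowns $(r,h)$. Hence \eqref{av} has a unique solution up to the next zero $\sigma=\sigma(\rho)\in(\rho,\infty]$ of $\xi$. Outside $(\rho,\sigma)$ we set $\ell=0$ and keep the first two equations.

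We record two computations, valid in $(\rho,\sigma)$ as long as $\theta<1$. First, $\xi\ge0$ means $W\ge(\rho/r)^{2\ts}$, so that
\begin{equation}\label{sqrt}
(\sqrt\theta)^{\cdot}=\tfrac12rW^{\frac{5-p}{2(p-1)}}m-(1-\theta)\sqrt\theta\ \ge\ \tfrac12\rho\,(r/\rho)^{2\ts}m-1 .
\end{equation}
Second, let $Y=r^2W^{1/\nu}$ and
\[
K=(1-\theta)Wh-\tfrac34Y\ell .
\]
We have $W\dot h=\frac12Ym$ and $((1-\theta)Wh)^{\cdot}=(1-3\theta)W\dot h$. By \eqref{m} and \eqref{xi}, $(Y\ell)^{\cdot}=2Y(\ell+J/T-\theta m)$. Using \eqref{m} once more,
\begin{equation}\label{K}
\dot K=\frac{Y}{p-1}\Big((3-p)\frac JT-(p-2)\ell\Big).
\end{equation}

The next proposition is the key step. It says that $\xi$ returns to zero, and does so transversally.

\begin{proposition}\label{pr:return}
For every $\rho>0$ we have $\sigma<\infty$ and $\theta(\sigma)>\ts$.
\end{proposition}

\begin{proof}
If $\theta$ reaches $1$ before $\sigma$, then from that point on $\dot\xi=1-1/\ts<0$, and the claim is clear. Assume therefore $\theta<1$ on $[\rho,\sigma)$.

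\emph{1st step: a monotone quantity.} Put $y=\theta/\ts$, $\tau=\ell T/J$, $k=\frac{3-p}{p-1}J_0\rho$, and
\[
\omega=\frac{3-p}{p-1}\,\frac{YJ}T=\frac{k\,r\sqrt W}T>0 .
\]
Regarding $T$ as a function of $\xi$, define
\[
\Gamma=(1-\ts)\,\ts^{\beta}\rho^{2\beta}h^{1-2\beta},\qquad B=\beta k\,r\sqrt W\int_0^\xi\frac{d\xi'}{T(\xi')},\qquad L=\Gamma-K-B .
\]
Then $L(\rho)=0$. We claim that $\dot L>0$ in $(\rho,\sigma)$.

From the definitions of $\xi$ and $\theta$ we have $W=(\rho e^\xi/h)^{2\beta}\theta^\beta$, and so
\begin{equation}\label{Gamma}
\Gamma=(1-\ts)\,Wh\,e^{-2\beta\xi}y^{-\beta}.
\end{equation}
By $\dot\Gamma=(1-2\beta)\Gamma\dot h/h$ and \eqref{m}, by \eqref{K}, and by the monotonicity of $T$, respectively,
\[
\frac{\dot\Gamma}\omega=\Big(1+\frac\ts\nu\tau\Big)e^{-2\beta\xi}y^{-\beta},\qquad
\frac{\dot K}\omega=1-\frac{p-2}{3-p}\,\tau,\qquad
\frac{\dot B}\omega\le\beta\big[(1-\ts y)\xi+1-y\big].
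\]
We apply twice the inequality $\lambda-1\ge\log\lambda$:
\begin{align*}
\frac{\dot L}\omega&\ge\log\Big(1+\frac\ts\nu\tau\Big)-3\beta\xi+(p-2)\tau+\beta\big[y(1+\ts\xi)-1-\log y\big]\\
&\ge\log\Big(1+\frac\ts\nu\tau\Big)-3\beta\xi+(p-2)\tau+\beta\log(1+\ts\xi).
\end{align*}
Lemma \ref{le:T} gives $\frac\ts\nu\tau\ge\frac7{10}(e^\xi-1)$. As $\nu/\ts\ge\frac32$, this implies $\tau\ge\xi$. Also $3\beta-(p-2)\le\frac34$, $\beta\ge\frac14$ and $\ts\ge\frac15$. Therefore
\[
\frac{\dot L}\omega\ge f(\xi):=\log\Big(1+\frac7{10}(e^\xi-1)\Big)+\frac14\log\Big(1+\frac\xi5\Big)-\frac34\xi .
\]
The claim follows, because $f(0)=0$ and, for $\xi>0$,
\[
f'(\xi)=\frac14-\frac{3/10}{1+\frac7{10}(e^\xi-1)}+\frac{1/20}{1+\xi/5}\ge\frac14-\frac{1/4}{1+\xi/5}>0 .
\]

\emph{2nd step: $\sigma$ is finite.} Suppose not. Integrating \eqref{sqrt} over $t$-intervals of length one, we find $r_j\to\infty$ at which $m\le Cr_j^{-2\ts}$. By \eqref{m}, at these points $\ell\to0$ and $T\ge c\,r_j^{2\ts}$. By Lemma \ref{le:T}, $\ell(r_j)$ tends to zero faster than any power of $r_j$, and so does $\xi(r_j)\le C\sqrt{\ell(r_j)}$.

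By \eqref{sqrt}, $\ddot\xi=-\dot\theta/\ts\le2/\ts$. Since $\xi>0$, Taylor's formula gives $|1-y|=|\dot\xi|\le C\sqrt\xi$ at $r_j$ for large $j$. As $Wh\le r$ and $Y\le r^2$, \eqref{Gamma} yields
\[
L\le\Gamma-K=Wh\big[(1-\ts)e^{-2\beta\xi}y^{-\beta}-(1-\ts y)\big]+\tfrac34Y\ell\longrightarrow0\qquad\text{along }r_j .
\]
This contradicts the first step.

\emph{3rd step: conclusion.} Since $\dot\xi(\sigma)\le0$, we have $\theta(\sigma)\ge\ts$. In case of equality, $\xi=\ell=0$ and $y=1$ at $\sigma$. Then $L(\sigma)=0$ by \eqref{Gamma}, again contradicting the first step.
\end{proof}

By uniqueness and transversality, $\sigma(\rho)$, the solution of \eqref{av}, and the number $\mathcal F(\rho):=F(\sigma(\rho))$ depend continuously on $\rho$.

\begin{proposition}\label{pr:signs}
$\mathcal F(\rho)>0$ for large $\rho$, and $\mathcal F(\rho)<0$ for small $\rho$.
\end{proposition}

\begin{proof}
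Since $p<3$ and $\ell T\to0$ as $\ell\to0$, by \eqref{K} there is $\xi_0=\xi_0(p)>0$ such that $\dot K>0$ whenever $0<\xi\le\xi_0$ and $\theta<1$. Let $\mathcal F(\rho)\le0$. Then $\theta$ first reaches $1$ at some $r_*\le\sigma$, and $K(r_*)\le0=K(\rho)$. So $\xi$ exceeds $\xi_0$ before $r_*$. As $\dot\xi\le1$, we have $\xi\ge\xi_0/2$, and hence $m\ge c$, on a $t$-interval of length $\xi_0/2$ preceding $r_*$. By \eqref{sqrt} this forces $\rho\le C$.

Now let $\rho\to0$ along any sequence. Uniformly in $\rho$ we have $h'\le Cr$ and $|W'|\le Cr$. Since $r^2W$ is nondecreasing, also $W\ge c/(1+r^2)$. Thus $\theta<\ts$ near $0$, uniformly in $\rho$, and $\xi\to\infty$ locally uniformly in $(0,\infty)$. In particular $\sigma\to\infty$. Along a subsequence, $h$, $W$ and $F$ converge locally uniformly in $[0,\infty)$, and the limit solves the first two equations of \eqref{av} with $\ell=\nu$, $m=1$, $h(0)=0$, $W(0)=1$.

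Suppose that $\theta<1$ everywhere for this limit. Then \eqref{K} holds with $J=0$. Since $p>2$, $K$ is strictly decreasing from $K(0)=0$. On the other hand $\frac14r^2W^{2/(p-1)}\le h\le r\sqrt W$, so that $W\le Cr^{-2(p-1)/(5-p)}$ and
\[
K\ge-Y\ge-Cr^{-\frac{4(p-2)}{5-p}}\longrightarrow0\qquad\text{as }r\to\infty,
\]
a contradiction. Hence the limit $F$, which is strictly decreasing, becomes negative. So $\mathcal F(\rho)<0$ eventually along the subsequence.
\end{proof}

\section{Existence of static solutions for $2<p<3$}\label{se:ex}

Fix $\rho_0<\rho_1$ with $\mathcal F(\rho_0)<0<\mathcal F(\rho_1)$. From now on $\rho\in[\rho_0,\rho_1]$, and quantities belonging to the averaged problem carry a bar. By Proposition \ref{pr:return} we can fix $\delta>0$ such that $\bar\theta>\ts$ on $[\sigma,\sigma+3\delta]$ for all these $\rho$. Let
\[
R=R(\rho)=\sigma(\rho)+\delta,\qquad M=\max_{[\rho_0,\rho_1]}\sigma+3\delta .
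\]

For $0<\e<1$ we solve
\begin{equation}\label{ivp}
\e^2\Big(u''+\frac{u'}r\Big)=Wu-|u|^{p-1}u,\qquad u(0)=e^{-\rho/\e},\quad u'(0)=0,
\end{equation}
where $W$ is given by \eqref{trunc} with $h=h_u$. Local existence, uniqueness and continuous dependence on $(\e,\rho)$ follow from the contraction principle. The function $H=\e^2u'^2-Wu^2+\frac2{p+1}|u|^{p+1}$ satisfies $H'\le|W'|u^2\le|W'|(H+C)$, and $\int|W'|\,dr\le1$. So the solution is global and, uniformly in $(\e,\rho)$,
\begin{equation}\label{bounds}
|u|+\e|u'|\le C,\qquad |W'|\le Cr,\qquad \frac c{1+r^2}\le W\le1 .
\end{equation}
Let $Z\in(0,\infty]$ be the first zero of $u$. We set
\[
v=W^{-\frac1{p-1}}u,\qquad q=\e W^{-\frac1{2\nu}}u',\qquad \ell=G(v)-q^2=-W^{-\frac1\nu}H,\qquad \Omega=\frac{r\sqrt W}\e .
\]
Then $\Omega\ge c/\e$ for $r\ge\rho_0/2$, and
\begin{gather}
\dot v=\Omega q+\frac{2\hat\theta}{p-1}v,\qquad \dot q=\Omega\,(v-|v|^{p-1}v)+\Big(\frac{\hat\theta}\nu-1\Big)q,\label{fast}\\
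\dot\ell=2q^2+\frac{2\hat\theta}\nu\,\ell-2\hat\theta v^2 .\label{slow}
\end{gather}

Near the homoclinic level, averaging is not precise enough. There we use a Pohozaev function of the kind employed in \cite{KL}. With $d=2/(p+3)$, let
\[
\Pi=-r^{2-2d}\Big(H+2d\,\e^2\frac{uu'}r+2d^2\e^2\frac{u^2}{r^2}\Big).
\]
A direct computation gives
\begin{equation}\label{Pi}
\Pi'=r^{1-2d}u^2\Big(2(\ts-\hat\theta)W+\frac{4d^3\e^2}{r^2}\Big).
\end{equation}
On $[\rho_0/2,M]$ we have, completing a square for the second relation,
\begin{equation}\label{Pi2}
\Pi=r^{2-2d}W^{1/\nu}\ell+O(\e),\qquad \Pi\le Cu^2 .
\end{equation}

\begin{lemma}\label{le:growth}
Let $c_0>0$. Suppose that $u>0$, $\Pi\ge c_0\e$ and $|\Pi'|\ge c_0u^2$ on $[a,b]\subset[\rho_0/2,M]$. Then $\max_{[a,b]}\Pi\ge c\,(b-a)^2$, with $c$ independent of $\e,\rho,a,b$.
\end{lemma}

\begin{proof}
The function $\Pi$ is monotone. Say it increases, the other case being symmetric. Since $p\ge2$, we have $u^p\le Cu^2$. By \eqref{Pi2}, \eqref{ivp} and \eqref{bounds},
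\[
S(r):=\int_a^r\sqrt\Pi\,ds\le C\int_a^r Wu\,s\,ds=C\Big(\int_a^ru^ps\,ds+\e^2\big[su'\big]_a^r\Big)\le C\int_a^ru^2ds+C\e\le C\,\Pi(r).
\]
Thus $S'\ge c\sqrt S$, and $C\,\Pi(b)\ge S(b)\ge c\,(b-a)^2$.
\end{proof}

\begin{proposition}\label{pr:conv}
Let $\e_j\to0$ and $\rho_j\to\rho$. Then $\liminf Z_j\ge\sigma(\rho)$, and
\[
(h_j,W_j,\ell_j)-(\bar h,\bar W,\bar\ell)\to0\qquad\text{uniformly on }\big[0,\min\{Z_j,\sigma(\rho)+3\delta\}\big].
\]
\end{proposition}

\begin{proof}
By \eqref{bounds} and \eqref{slow}, the functions $h_j,W_j,\ell_j$ are uniformly bounded and uniformly Lipschitz on $[\rho_0/2,M]$. Along a subsequence they converge uniformly there to some $(h,W,\ell)$, and $\min\{Z_j,\sigma+3\delta\}\to Z_*$. It suffices to identify this limit.

\emph{1st step: the limit leaves the level $\ell=0$ exactly at $r=\rho$.} For small $\eta>0$ let $a_j$ be the first point where $|u_j|=\eta$. On $[0,\min\{a_j,M\}]$ we have $1-2\eta\le W_j-|u_j|^{p-1}\le1$. By Sturm comparison, on this interval
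\[
0\le\e_ju_j'\le u_j,\qquad e^{-\rho_j/\e_j}I_0\big(\sqrt{1-2\eta}\;r/\e_j\big)\le u_j\le e^{(r-\rho_j)/\e_j},
\]
where $I_0$ is the modified Bessel function. So the limit points of $a_j$ lie in $[\rho,\rho/\sqrt{1-2\eta}]$, and $u_j,u_j'$ are exponentially small on compact subsets of $[0,\rho)$. Hence $(h_j,W_j,\ell_j)\to(0,1,0)$ uniformly on $[0,\rho]$.

By \eqref{bounds} there is $\delta'\in(0,\delta)$, independent of $\eta$, such that $\theta_j\le\ts/2$ on $[\rho/2,\rho+\delta']$ for large $j$. There $\Pi_j'\ge c\,u_j^2$ by \eqref{Pi}. Now $\Pi_j(\rho/2)$ is exponentially small, while $\int_{a_j-\e_j}^{a_j}u_j^2\,dr\ge c_\eta\e_j$ by \eqref{bounds}. So $\Pi_j\ge c_\eta\e_j$ on $[a_j,\rho+\delta']$. By \eqref{Pi2}, $u_j$ does not vanish there, and Lemma \ref{le:growth} gives $\Pi_j(r)\ge c_\eta(r-a_j)^2$. Let $j\to\infty$. Since $\eta$ is arbitrary, $Z_*\ge\rho+\delta'$ and $\ell>0$ on $(\rho,\rho+\delta']$.

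\emph{2nd step: averaging.} Along a further subsequence, the bounded sequence $(v_j,q_j)$ generates a Young measure $\{\lambda_r\}$ on $(\rho,Z_*)$. For a.e.\ $r$, $\lambda_r$ is supported in $\{v\ge0,\ G(v)-q^2=\ell(r)\}$. Let $\mathcal X$ be the vector field \eqref{osc} and $\varphi\in C^1(\R^2)$. By \eqref{fast},
\[
\sqrt{W_j}\;(\mathcal X\varphi)(v_j,q_j)=\e_j\frac d{dr}\varphi(v_j,q_j)+O(\e_j)\to0
\]
in the sense of distributions. So $\lambda_r$ is invariant under \eqref{osc} for a.e.\ $r$. Orbits on negative levels leave $\{v\ge0\}$, whence $\ell\ge0$. Each level in $[0,\nu]$ carries exactly one invariant probability measure in $\{v\ge0\}$, which for $\ell=0$ is the Dirac mass at the origin. Consequently $v_j^2\rightharpoonup m(\ell)$ and $q_j^2\rightharpoonup(J/T)(\ell)$. The limit therefore satisfies the first two equations of \eqref{av} and, by \eqref{slow} and \eqref{m},
\begin{equation}\label{limit}
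\dot\ell=\frac{2J}T\Big(1-\frac{\hat\theta}{\ts}\Big)\qquad\text{in }(\rho,Z_*).
\end{equation}

\emph{3rd step: conclusion.} Consider the maximal interval starting at $\rho$ on which $0<\ell<\nu$. By \eqref{limit}, $J(\ell)\,rW^{1/(2\ts)}$ is constant on it, equal to $J_0\rho$. In particular $\ell$ cannot reach $\nu$. By uniqueness, the limit is the averaged solution on $[\rho,\min\{Z_*,\sigma\}]$. If $Z_*<\sigma$, then $\ell_j(Z_j)\le0$ gives $\bar\ell(Z_*)\le0$, which is false. Finally, after $\sigma$, \eqref{limit} keeps $\ell=0$ as long as $\theta>\ts$. By the choice of $\delta$, the limit is the averaged solution on $[\sigma,Z_*]$ too.
\end{proof}

By Proposition \ref{pr:conv} and compactness, for all small $\e$ and all $\rho$,
\begin{equation}\label{unif}
\ell\le\nu-c\ \text{ on }[0,\sigma+2\delta]\cap[0,Z),\qquad \hat\theta\ge\ts+c\ \text{ on }[\sigma,\sigma+2\delta]\cap[0,Z).
\end{equation}
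At a point of the first set where $v=1$, we have $r\ge\rho_0/2$ and $q^2\ge c$. By \eqref{fast}, $\dot v$ is then nonzero and has the sign of $q$. We call $a$ a \emph{descent point} if
\[
a\le R,\qquad a<Z,\qquad v(a)=1,\qquad q(a)<0 .
\]
The number of descent points tends to infinity as $\e\to0$, uniformly in $\rho$. Indeed, consider the situation of Proposition \ref{pr:conv} around a fixed point of $(\rho,\sigma)$, in the fast time $s=\int\Omega\,dt$. By \eqref{fast}, a subsequence of $(v_j,q_j)$ converges locally uniformly to a periodic orbit of \eqref{osc} surrounding $(1,0)$.

\begin{lemma}\label{le:descent}
Let $\e$ be small, let $a$ be a descent point, and let $b\in(a,\infty]$ be the first zero of $uu'$ after $a$. Then $b-a\ge c\,\e$, and
\begin{equation}\label{decay}
v<1,\qquad 0<u(r)\le C(a/r)^{c/\e}\qquad\text{in }(a,b).
\end{equation}
Moreover, $a$ is of exactly one of the following types:
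\begin{itemize}
\item \emph{turning:} $b<\infty$, $0<v(b)<1$, $u'(b)=0$ and $u''(b)>0$;
\item \emph{crossing:} $b=Z<\infty$ and $u'(b)<0$;
\item \emph{decaying:} $b=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the time $s=\int_a^r\Omega\,dt\ge\frac c\e\log\frac ra$. Since $-C\le q(a)\le-c$, by \eqref{fast} there are $s_0,\kappa>0$, independent of the parameters, such that $v>0$, $q<0$, $v_s<0$ on $[0,s_0]$ and $v(s_0)\le1-3\kappa^2$. In particular $b-a\ge c\,\e$. Before $b$, the function $\zeta=-q/v$ is positive and
\[
u_s=-\zeta u,\qquad v_s=(-\zeta+O(\e))\,v,\qquad \zeta_s=\zeta^2-1+v^{p-1}-\frac{1-\hat\theta}\Omega\,\zeta .
\]
For $s\ge s_0$, $v$ decreases as long as $\zeta>\kappa$. If this persists up to $b$, then $a$ is crossing or decaying.

Otherwise $\zeta\le\kappa$ at a first time $s_1\ge s_0$. From then on $\zeta_s\le-\kappa^2$ as long as $v\le1-2\kappa^2$ and $\zeta\ge0$. In a time $1/\kappa$, $v$ grows at most by a factor $1+O(\e)$. So $\zeta$ reaches zero within this time, with $0<v\le1-2\kappa^2$, and $a$ is turning.

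In all cases $\zeta>\kappa$ except for a total time at most $s_0+1/\kappa$. Hence $u\le Ce^{-\kappa s}$, which gives \eqref{decay}.
\end{proof}

\begin{lemma}\label{le:gap}
For small $\e$, if $R$ is a descent point, then it is crossing.
\end{lemma}

\begin{proof}
Suppose that $R$ is turning or decaying. There is $b'\in(R,R+\delta]$, $b'<Z$, with $\Pi(b')\ge-Ce^{-c/\e}$. Indeed, if $b\le R+\delta$ we take $b'=b$, since $u'(b)=0$ and $0<v(b)<1$ give $\Pi(b)>0$. If $b>R+\delta$, then by \eqref{decay} and the mean value theorem both $u$ and $u'$ are exponentially small at some $b'\in[R+\delta/2,R+\delta]$.

By \eqref{Pi} and \eqref{unif}, $\Pi'\le-c\,u^2$ on $[\sigma,b']$. Since $v(R)=1$, \eqref{bounds} gives $\int_{R-\e}^Ru^2\,dr\ge c\,\e$. Thus $\Pi\ge c\,\e$ on $[\sigma,R-\e]$, and Lemma \ref{le:growth} yields $\Pi(\sigma)\ge c\,\delta^2$. But $\Pi(\sigma)\to0$ as $\e\to0$, by \eqref{Pi2} and Proposition \ref{pr:conv}.
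\end{proof}

\begin{proof}[Proof of Theorem \ref{th:many}]
If there is a decaying descent point, then $u>0$ everywhere and $u\le C(R/r)^{c/\e}$ for $r\ge R$. By this bound and Proposition \ref{pr:conv}, for every sufficiently small $\e_0$ all such solutions with $\e\le\e_0$ satisfy
\begin{equation}\label{close}
|F(\infty)-\mathcal F(\rho)|\le\tfrac12\min\{|\mathcal F(\rho_0)|,\mathcal F(\rho_1)\}.
\end{equation}
Fix such an $\e_0$, small enough for the preceding lemmas. Descent points are at least $c\,\e$ apart. So there is $n$ such that, for $\e=\e_0$ and every $\rho$, there are fewer than $n$ of them. Next choose $\e_1<\e_0$ such that, for $\e=\e_1$ and every $\rho$, there are more than $n$.

Split the rectangle $\mathcal R=[\e_1,\e_0]\times[\rho_0,\rho_1]$ into three sets:
\begin{align*}
\mathcal T&=\{\text{the $n$-th descent point exists and is turning}\},\\
\mathcal D&=\{\text{the $n$-th descent point exists and is decaying}\},\\
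\mathcal O&=\{\text{the $n$-th descent point is crossing or does not exist}\}.
\end{align*}
The zero $Z$ of $u$, when finite, and the zeros of $v-1$ in $[0,R+\delta]\cap[0,Z)$ are simple. Hence descent points move continuously with the parameters, and they can appear or disappear only through $r=R$. By Lemma \ref{le:descent}, being turning or crossing is stable under small changes of the parameters. It follows that $\mathcal O$ is open in $\mathcal R$. So is $\mathcal T$, because a turning descent point differs from $R$ by Lemma \ref{le:gap}. Thus $\mathcal D$ is compact.

The side $\e=\e_0$ lies in $\mathcal O$. The side $\e=\e_1$ lies in $\mathcal T$, because by \eqref{decay} a crossing or decaying descent point is the last one. Therefore
\[
f_1={\rm dist}(\cdot,\mathcal R\setminus\mathcal T)-{\rm dist}(\cdot,\mathcal R\setminus\mathcal O)
\]
has opposite signs on these two sides, and its zero set is $\mathcal D$.

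On $\mathcal D$ the function $F(\infty)-\mathcal F(\rho)$ is continuous, thanks to the uniform decay of $u$. By Tietze's theorem it has a continuous extension $g$ to $\mathcal R$ obeying the bound \eqref{close}. Then $f_2=\mathcal F(\rho)+g$ has opposite signs on the sides $\rho=\rho_0$ and $\rho=\rho_1$. By the Poincar\'e--Miranda theorem $f_1$ and $f_2$ have a common zero. This is a point $(\e,\rho)\in\mathcal D$ with $F(\infty)=0$.

At this point $F=V_u>0$. By \eqref{F} the truncation is never active, and $W=h^2/r^2+F=W_u$. So $u>0$ solves $-\e^2\Delta u+W_uu=u^p$. Let
\[
U(x)=\alpha\,u(\lambda x),\qquad \alpha=\e^{\frac1{3-p}},\quad\lambda=\alpha^{\frac{5-p}2}.
\]
Then $h_U(r)=\e^{-1}h_u(\lambda r)$ and $W_U(r)=\alpha^{p-1}W_u(\lambda r)$, so $U$ solves \eqref{P}. By \eqref{decay} and Lemma \ref{le:asy} it satisfies \eqref{asy}. By Proposition \ref{pr:poho} its energy is finite and negative. Finally, with constants independent of $\e_0$,
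\[
Q(U)=\frac{2\pi h_u(\infty)}\e\ge\frac c{\e_0},\qquad \|U\|_{p+1}^{p+1}=\alpha^{2p-4}\|u\|_{p+1}^{p+1}\le C\e_0^{\frac{2p-4}{3-p}} .
\]
We conclude by \eqref{poho}, letting $\e_0\to0$.
\end{proof}

\section{Energy of static solutions}\label{se:gs}

We return to the notation of Section \ref{se:pre}. In the next two statements $2<p<3$, and the constants depend only on $p$.

\begin{lemma}\label{le:sup}
Every $u\in\mathcal S$ satisfies $|u|\le C$ and $W\le C$.
\end{lemma}

\begin{proof}
We may assume $u(r_0)=\|u\|_\infty=:A$. Then $W(r_0)\le A^{p-1}$. Since $\Delta u\ge-A^p$ where $u>0$, we have $u\ge A/2$ on $[r_0,r_0+\lambda]$, with $\lambda=A^{-(p-1)/2}$. Hence
\[
A^{\frac{p-1}2}\ge\sqrt{W(r_0+\lambda)}\ge\frac{h(r_0+\lambda)}{r_0+\lambda}\ge\frac{A^2\lambda}{16},
\]
that is, $A^{3-p}\le16$.

Let $r_*$ be the first point where $W\le A^{p-1}$. If $r_*=0$ we are done. Otherwise $|u|$, and therefore $h/r^2$, is nondecreasing on $[0,r_*]$. Then
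\[
W(0)-W(r_*)=2\int_0^{r_*}\frac{h^2}{r^3}\,dr\le\frac{h^2(r_*)}{r_*^2}\le W(r_*),
\]
so $W(0)\le2A^{p-1}$.
\end{proof}

\begin{proposition}\label{pr:tight}
There is $\gamma>0$ such that $\int_{\R^2}(1+|x|^\gamma)|u|^{p+1}dx\le C$ for all $u\in\mathcal S$.
\end{proposition}

\begin{proof}
In view of \eqref{id3}, we estimate $X^-$. For $R\ge1$ put
\[
w=W(R),\qquad \Lambda=R\,w^{\frac{5-p}{2(p-1)}},\qquad P_R=\int_{R/2}^{4R}r^2|u|^{p+1}dt .
\]
On $[R/2,4R]$ we have $w/16\le W\le4w$, and
\begin{equation}\label{mass}
\int_{R/2}^{4R}u^2\,dt\le\frac{C\,h(4R)}{R^2}\le\frac{C\sqrt w}R .
\end{equation}
We have $X\ge-r^2Wu^2$ and, by \eqref{id0}, $\dot X\ge-2r^2Wu^2$. Integrating from a point of $[R/2,R]$ and averaging over that point, we get $X^-\le CRw^{3/2}$ on $[R,2R]$. Taking the geometric mean with $X^-\le CR^2wu^2$,
\[
X^-\le CR^{3/2}w^{5/4}|u|\qquad\text{on }[R,2R].
\]
By Kato's inequality,
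\[
\frac{d^2}{dt^2}|u|\ge r^2\big(W|u|-|u|^p\big)\ge r^2\Big(\tfrac12W|u|-(2/W)^{\frac1{p-1}}|u|^{p+1}\Big).
\]
Test this with a cut-off equal to $1$ on $[R,2R]$ and supported in $[R/2,4R]$. By \eqref{mass},
\[
R^2w\int_R^{2R}|u|\,dt\le Cw^{-\frac1{p-1}}P_R+Cw^{1/4}R^{-1/2}.
\]
With Lemma \ref{le:sup}, this gives $\int_R^{2R}X^-dt\le C\Lambda^{-1/2}P_R+C/R$. On the other hand, on $[R,2R]$,
\[
X^-\le r^2W^{\frac{p+1}{p-1}}\le C\Lambda^{\frac{2(p+1)}{5-p}}R^{-\frac{4(p-2)}{5-p}} .
\]
Let $2\gamma=\min\{1,\frac{4(p-2)}{5-p}\}$. Using the first bound when $\Lambda$ is large and the second otherwise, we get for every $\eta>0$
\begin{equation}\label{Xminus}
\int_R^{2R}X^-dt\le\eta P_R+C_\eta R^{-2\gamma}.
\end{equation}

Now let $\psi=1+r^\gamma/(1+\delta r^\gamma)$ with $\delta>0$. It is bounded, $0\le\dot\psi\le\psi$ and $|\ddot\psi|\le Cr^\gamma$. Multiply \eqref{id3} by $\psi$ and integrate by parts. The boundary terms vanish by Proposition \ref{pr:poho}, and $\dot\psi\,Vh\ge0$. Hence
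\[
\frac{3-p}{p+1}\int\psi\,r^2|u|^{p+1}dt\le\frac52\int\psi X^-dt+\frac12\int\ddot\psi\,u^2dt\le C\eta\int\psi\,r^2|u|^{p+1}dt+C_\eta .
\]
In the last step we summed \eqref{mass} and \eqref{Xminus} over $R=2^j$, $j\ge0$, and used $|u|\le C$, $X^-\le Cr^2$ for $r\le1$. It remains to fix a small $\eta$ and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gs}]
The case $p>3$ is the result of \cite{AP}. For $p=3$, $E$ vanishes on $\mathcal S\neq\emptyset$. Let $2<p<3$. Then $\mathcal S\ne\emptyset$ by Theorem \ref{th:many}, and by \eqref{poho} we have to maximize $\|u\|_{p+1}$ on $\mathcal S$.

Let $\{u_j\}_j$ be a maximizing sequence. By Lemma \ref{le:sup}, $u_j$ and $\Delta u_j$ are uniformly bounded. So a subsequence converges in $C^1_{\rm loc}$ to a radial Lipschitz function $\bar u$. By Proposition \ref{pr:tight} it converges in $L^{p+1}$ as well. Hence $\bar u\ne0$, and $\bar u\to0$ at infinity. By \eqref{poho} and Fatou's lemma, $\bar u$ has finite energy.

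From $(h_u^3)'=\frac32rh_u^2u^2$ we get $h_u^3\le Cr^2N(u)$. Thus $h_{u_j}\le C\min\{r^2,r^{2/3}\}$. By \eqref{basic}, dominated convergence and an integration by parts,
\[
W_{u_j}(r)=2\int_r^\infty\frac{h_{u_j}^2}{s^3}\,ds\to2\int_r^\infty\frac{h_{\bar u}^2}{s^3}\,ds=W_{\bar u}(r)
\]
uniformly in $r$. Therefore $\bar u\in\mathcal S$, and it is a ground state.
\end{proof}

\section{Static solutions with finite charge}\label{se:ch}

As in \cite{AP}, we compare $u$ with powers of $r$. The new ingredient is the following estimate, which replaces the radial lemma used there.

\begin{lemma}\label{le:uW}
Let $p\ge3$ and let $u$ be a nontrivial solution. Then $u^2\le CW$ for large $r$.
\end{lemma}

\begin{proof}
Let $R$ be so large that $|u|\le1$ for $r\ge R/2$. Take a cut-off $0\le\chi\le1$ supported in $[R/2,2R]$, with $\chi(R)=1$ and $|\chi'|\le C/R$. Put
\[
S=\max(\chi u)^2,\qquad I=\int_{R/2}^{2R}u^2\,dr\le\frac{4h(2R)}R\le8\sqrt{W(R)} .
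\]
Testing \eqref{P} with $\chi^2u$ gives
\[
\int((\chi u)')^2\,r\,dr\le\int(\chi'^2u^2+\chi^2u^4)\,r\,dr .
\]
Hence $S^2\le I\int((\chi u)')^2dr\le CI^2(R^{-2}+S)$, and so $u^2(R)\le S\le C(I^2+R^{-2})$. Finally $R^{-2}\le CW(R)$, because $r^2W$ is nondecreasing and not identically zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:charge}]
Since $p>3$ and $u\to0$, Lemma \ref{le:uW} gives $|u|^{p-1}=o(W)$. So
\[
\ddot u=gu,\qquad (1-o(1))\,h^2\le g\le r^2W\qquad\text{as }r\to\infty .
\]
Let $\mu=h(\infty)\in(0,\infty]$. By the maximum principle, $u$ has no large zeros and $u=O(r^{-b})$ for every $b\in(0,\mu)$. If $\mu$ were infinite, the choice $b=2$ would give $u\in L^2$, which is absurd. So the charge is finite, and by Proposition \ref{pr:poho} so is the energy.

Now $W=2\int_r^\infty h^2s^{-3}ds\le\mu^2/r^2$. Thus $g\le\mu^2$, and the maximum principle gives $|u|\ge c\,r^{-\mu}$ for large $r$. As $u\in L^2(\R^2)$, it follows that $\mu>1$. We can therefore choose $b>1$, and Lemma \ref{le:asy} yields \eqref{asy}.
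\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
For $2<p<3$ we use Theorem \ref{th:many}, and for $p=3$ the solution $\sqrt8/(1+r^2)$. For $p>3$ we apply Theorem \ref{th:charge} to the positive solution of \cite{AP}.

Let $1<p\le2$. Since $|(A_1,A_2)|=h_u/r$, condition \eqref{FO} implies finite charge. By Proposition \ref{pr:poho}, finite charge implies finite energy, and finite energy implies $u=0$.
\end{proof}

\end{document}
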